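\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Punctured limit sets]{An Elementary Approach to Punctured Limit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boc-Thaler, Forn{\ae}ss and Peters showed that an explicit cubic
endomorphism of $\PP^2$ has a non-recurrent Fatou component whose limit set
is a punctured disk. Their proof passes through theorems of
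Forn{\ae}ss--Sibony, Ueda and Lyubich--Peters on the classification of Fatou
components. We give a short proof that needs none of these. One identity
produces an invariant domain, the Fatou component containing it is seen to
miss the coordinate axes, and the limit set is the projection of that
component to the first axis. We also show that the limit set is the whole
punctured Siegel disk, and we use the same method to reprove their theorem on
limit sets in analytic curves in $\C^2$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Fatou set} of a holomorphic endomorphism $F$ of $\PP^2$ is the
largest open set on which the iterates $F^n$ are locally normal. Its
connected components are the \emph{Fatou components}. On the Riemann sphere
an invariant Fatou component is an attracting basin, a parabolic basin or a
rotation domain \cite{M}. In dimension two the orbits in a component can also
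be attracted to a curve, and one would like to know which curves occur. The
answer depends on a distinction made by Bedford and Smillie \cite{BS}.

\begin{definition}
If some orbit in an invariant Fatou component $\Omega$ accumulates at a point
of $\Omega$, then $\Omega$ is \emph{recurrent}. Otherwise it is
\emph{non-recurrent}.
\end{definition}

By a \emph{limit map} we mean a locally uniform limit on $\Omega$ of a
sequence $F^{n_j}$ with $n_j\to\infty$. When all limit maps have the same
image, we call that image the \emph{limit set}. For $F$ of degree at least
two, the following results were obtained in \cite{FS,U} and in \cite{LP}. We
quote them only as background.

\begin{theorem}[Forn{\ae}ss--Sibony, Ueda]\label{thm:rec}
A recurrent component is an attracting basin, or a Siegel domain, or its
orbits converge to a curve inside it on which $F$ acts as an irrational
rotation. Such a curve is a disk or an annulus, and never a punctured disk.
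\end{theorem}

\begin{theorem}[Lyubich--Peters]\label{thm:nonrec}
Suppose that all limit maps on a non-recurrent component have the same image.
Then this image is a fixed point, or it is a disk, an annulus or a punctured
disk on which $F$ acts as an irrational rotation.
\end{theorem}

The main theorem of Boc-Thaler, Forn{\ae}ss and Peters \cite{BFP}, stated
below as Theorem~\ref{main}, shows that the punctured disk in
Theorem~\ref{thm:nonrec} does occur. Their proof rewrites the dynamics in the
fibers of a skew product as a non-autonomous composition and estimates its
coefficients. It then uses a normality lemma from \cite{LP} to locate the
limit set, Theorem~\ref{thm:rec} to exclude recurrence, and
Theorem~\ref{thm:nonrec} to recognize the punctured disk.

We prove the same theorem, for the same maps, using only normal families and
the linearizing coordinate of a Siegel disk. An invariant domain is written
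down by means of a single identity. Recurrence is excluded because the
derivative in the direction normal to the limit curve has modulus one, while
it would have to tend to zero at a point of the component. The limit set is
the projection of the component to an axis, and it is a punctured disk
because it is connected and invariant under an irrational rotation.

The method also gives a direct proof of the second theorem of \cite{BFP}.

\begin{theorem}[Boc-Thaler--Forn{\ae}ss--Peters]\label{thm:regular}
For every analytic set $V\subset\C^2$ of pure dimension one there is a
holomorphic map $F:\C^2\to\C^2$ with the following property. Each irreducible
component $V_1$ of $V$ determines a non-recurrent invariant Fatou component
on which $F^n$ converges to a map with image $V_1\setminus\Sing(V)$.
\end{theorem}

The original proof of this result uses Hakim's parabolic curves \cite{H}, and
it excludes singular points by a smoothness theorem from \cite{LP}. We need
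no parabolic curves, and Hurwitz's theorem takes care of the singular points.

Section~2 contains the proof of the main theorem, followed by a complement
which identifies the limit set exactly. Section~3 proves
Theorem~\ref{thm:regular}. The two sections are independent.

\begin{remark}
The maps in both sections come from \cite{BFP}, as do the use of half-planes
in the coordinate $1/w$ and the use of the identity principle to spread
convergence over a Fatou component. Treating a resonant monomial, here $zw$,
as a parabolic variable is the method of Bracci and Zaitsev \cite{BZ}; see
also \cite{BRS}. The truncated cohomological equation in
Proposition~\ref{prop:whole} is a device used by Ponce \cite{P} for fibered
parabolic maps. Non-recurrent components with one-dimensional limit sets were
constructed for automorphisms of $\C^2$ in \cite{JL,BBP}, and with limit set
$\C^*$ by Reppekus \cite{R}.
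\end{remark}

\section{Construction of the punctured limit set}

Let $\lambda=e^{2\pi i\theta}$, with $\theta$ real and irrational, be such
that
\[
p(z)=\lambda z+z^3 \qquad\text{and}\qquad q(w)=\lambda^{-1}w+w^3
\]
are linearizable at $0$. The map considered in \cite{BFP} is
\[
f(z,w)=\bigl(p(z),\ \lambda^{-1}w\,(1+zw+\lambda w^2)\bigr).
\]
Its cubic part $(z^3,\lambda^{-1}zw^2+w^3)$ vanishes only at the origin. Hence
$f$ extends to a holomorphic endomorphism $F$ of $\PP^2$, and there is an $M$
such that $\|f(x)\|\ge2\|x\|$ whenever $\|x\|>M$.

\begin{theorem}[Boc-Thaler--Forn{\ae}ss--Peters]\label{main}
There are a non-recurrent invariant Fatou component $\Omega$ of $F$ and an
embedded punctured disk $D^\star\subset\partial\Omega$ such that every orbit
in $\Omega$ converges to $D^\star$, every limit map has image $D^\star$, and
$F|_{D^\star}$ is conjugate to an irrational rotation.
\end{theorem}

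Let $\Delta$ be the Siegel disk of $p$, that is, the Fatou component of $p$
containing $0$. There is a biholomorphism $\zeta=\phi(z)$ from $\Delta$ onto a
round disk centered at $0$, with $\phi(0)=0$, $\phi'(0)=1$ and
$\phi\circ p=\lambda\phi$; see \cite[\S11]{M}. We write $(z_n,w_n)=f^n(z,w)$
and $\pi(z,w)=z$. For $z\in\Delta\setminus\{0\}$ and $w\neq0$ put
\[
u=-\frac1{\zeta w}.
\]
The map $f$ multiplies $\zeta w$ by $1+zw+\lambda w^2$. Wherever this factor
is non-zero we therefore have
\begin{equation}\label{eq:key}
u\circ f-u=\frac{z/\zeta+\lambda w/\zeta}{1+zw+\lambda w^2}.
\end{equation}

\begin{lemma}\label{lem:trap}
For small $\epsilon>0$ the set
\[
U=\bigl\{(z,w) : 0<|\zeta|<\epsilon,\ \Re u>|\zeta|^{-3}\bigr\}
\]
is a bounded domain, $f(U)\subset U$, and $w_n\to0$ on $U$.
\end{lemma}

\begin{proof}
In the coordinates $(\zeta,u-|\zeta|^{-3})$ the set $U$ is the product of a
punctured disk and a half-plane, so it is a domain. On $U$ we have
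$|w|=|\zeta u|^{-1}<|\zeta|^2$. Thus $U$ is bounded, and the right side of
\eqref{eq:key} is $1+O(\epsilon)$ there. For small $\epsilon$ the map $f$
increases $\Re u$ by at least $1/2$ on $U$, and it preserves $|\zeta|$. Hence
$f(U)\subset U$ and $|w_n|\le 2/(n|\zeta|)$.
\end{proof}

By Montel's theorem $U$ lies in a Fatou component $\Omega$. An endomorphism of
$\PP^2$ maps Fatou components onto Fatou components, so $f(U)\subset U$ gives
$F(\Omega)=\Omega$.

\begin{lemma}\label{lem:spread}
We have $\Omega\subset\Delta\times\C$, and $w_n\to0$ locally uniformly on
$\Omega$.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ meets $\{\|x\|>M\}$. Then a limit map sends an open
subset of $\Omega$, and hence all of $\Omega$, into the line at infinity.
This is impossible, since orbits in $U$ are bounded. So the invariant set
$\Omega$ is bounded in $\C^2$. By Vitali's theorem the convergence $w_n\to0$
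extends from $U$ to $\Omega$ and is locally uniform. The iterates of $p$ are
uniformly bounded on the domain $\pi(\Omega)$, which therefore lies in a
single Fatou component of $p$. It meets $\Delta$, so it lies in $\Delta$.
\end{proof}

\begin{lemma}\label{lem:axes}
The component $\Omega$ does not meet either coordinate axis.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spread} and the Cauchy estimates,
$\partial w_n/\partial w\to0$ on $\Omega$. On the invariant axis $\{w=0\}$
this derivative equals $\lambda^{-n}$. So $\Omega$ misses that axis.

If $(0,w)\in\Omega$, then $q^n(w)=w_n\to0$. Since $q$ is conjugate to a
rotation near $0$, this forces $w_n=0$ for large $n$. Then $(0,0)\in\Omega$,
which we have just excluded.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Put $D^\star=\pi(\Omega)\times\{0\}$ and $A=\phi(\pi(\Omega))$. The set $A$ is
a domain with $\lambda A\subset A$. It is invariant under all rotations.
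Indeed, let $\xi\in A$ and $|\mu|=1$. The points $\lambda^{-n}\mu\xi$, $n\ge0$,
accumulate at $\xi$, so one of them lies in $A$, and then
$\mu\xi\in\lambda^nA\subset A$. Moreover $A$ contains
$\{0<|\zeta|<\epsilon\}$, and $0\notin A$ by Lemma~\ref{lem:axes}. Hence $A$ is
a round punctured disk. Thus $D^\star$ is an embedded punctured disk, on which
$\phi$ conjugates $F$ to $\zeta\mapsto\lambda\zeta$.

By Lemma~\ref{lem:spread}, along any sequence $n_j\to\infty$ with
$\lambda^{n_j}\to\mu$ we have
\[
f^{n_j}(z,w)\longrightarrow\bigl(\phi^{-1}(\mu\phi(z)),\,0\bigr)
\qquad\text{on }\Omega .
\]
Every sequence $n_j\to\infty$ has such a subsequence, and $\mu A=A$. So every
limit map has image $D^\star$, and every orbit in $\Omega$ converges to a
circle in $D^\star$. In particular $D^\star\subset\overline\Omega$. By
Lemma~\ref{lem:axes} we have $D^\star\cap\Omega=\emptyset$. Therefore
$D^\star\subset\partial\Omega$ and $\Omega$ is non-recurrent.
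\end{proof}

This finishes the proof of the main theorem. The size of $D^\star$ is not
determined in \cite{BFP}, and a small correction of $u$ settles that as well.

\begin{proposition}\label{prop:whole}
The limit set is $D^\star=(\Delta\setminus\{0\})\times\{0\}$.
\end{proposition}

\begin{proof}
Let $r>0$ be less than the radius of $\phi(\Delta)$. Write
$z/\zeta=1+\sum_{k\ge1}a_k\zeta^k$, and choose $N$ with
$\sum_{k>N}|a_k|r^k<1/4$. Put
\[
v=u-\sum_{k=1}^N\frac{a_k\zeta^k}{\lambda^k-1}.
\]
By \eqref{eq:key}, uniformly for $0<|\zeta|<r$ as $w/\zeta\to0$,
\[
v\circ f-v=1+\sum_{k>N}a_k\zeta^k+O(w/\zeta).
\]
Let $U'=\{0<|\zeta|<r,\ \Re v>C|\zeta|^{-2}\}$ with $C$ large. Since $u-v$ is
bounded, on $U'$ we have $\Re u>\frac C2|\zeta|^{-2}$ and so $|w/\zeta|<2/C$.
Hence $f$ increases $\Re v$ by at least $1/2$ on $U'$. As in
Lemma~\ref{lem:trap}, $U'$ is a bounded domain with $f(U')\subset U'$. It
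meets $U$, at points where $\zeta$ is small and $u$ is large and positive.
Thus $U'\subset\Omega$, and $A$ contains $\{0<|\zeta|<r\}$.
\end{proof}

\section{Regular parts as limit sets}

For a self-map of $\C^2$, normality allows subsequences that tend locally
uniformly to infinity, and a component $\Omega$ is called invariant if
$F(\Omega)\subset\Omega$.

Let $V\subset\C^2$ be analytic of pure dimension one. We use the following
standard facts of Stein theory \cite{GR}. The second Cousin problem is
solvable on $\C^2$ and on the one-dimensional Stein space $V$. In particular
an entire function $g$ generates the ideal of $V$ at every point, and then
$\Sing(V)=\{g=dg=0\}$. Holomorphic functions on $V$ extend to $\C^2$. Finally,
an entire function that lies locally in the ideal generated by finitely many
entire functions also does so globally.

The next lemma is from \cite{BFP}. We keep the Cousin problem from the proof
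given there, but a generic directional derivative replaces the normalization
of $V$ and the universal denominators.

\begin{lemma}\label{lem:PQ}
There are entire functions $P,Q$ such that the zeros of $H=Pg_z+Qg_w$ on $V$
are exactly the singular points.
\end{lemma}

\begin{proof}
Choose $c\in\C$ such that $\ell=g_z+cg_w$ vanishes identically on no
irreducible component of $V$. This is possible because each of the countably
many components excludes at most one $c$. The zeros of $\ell$ on $V$ are then
isolated. So $\ell$ near $\Sing(V)$ and $1$ on $\Reg(V)$ are data for a second
Cousin problem on $V$. Extend a solution to an entire function $H_0$. At a
singular point the germ of $H_0$ lies in the ideal $(g,\ell)$, and at every
other point of $\C^2$ the ideal $(g,g_z,g_w)$ contains $1$. Hence
$H_0=Pg_z+Qg_w+Sg$ with $P,Q,S$ entire, and $H=H_0$ on $V$.
\end{proof}

Let $F=\mathrm{Id}+g^2\cdot(P,Q)$. By Taylor's formula there are entire
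functions $E,E'$ with
\begin{equation}\label{eq:taylor}
g\circ F=g\,(1+gH+g^3E),\qquad H\circ F=H+g^2E'.
\end{equation}
Put $t=gH$ and $u=-1/t$. Near a point $a\in\Reg(V)$ we can complete $t$ to
coordinates $(t,y)$ centered at $a$, in which $V=\{t=0\}$. There
\eqref{eq:taylor} gives $t\circ F=t+t^2+O(t^3)$. Hence, on a small bidisk
$\{|t|<\delta,\ |y|<2\delta\}$,
\begin{equation}\label{eq:local}
u\circ F=u+1+O(u^{-1}),\qquad y\circ F=y+O(u^{-2}).
\end{equation}

\begin{lemma}\label{lem:petal}
For large $L$ the iterates converge uniformly on the domain
$U_a=\{\Re u>L,\ |y|<\delta\}$ in this chart. The limit takes values in $V$,
and its image contains $a$.
\end{lemma}

\begin{proof}
This is the usual Leau--Fatou estimate. There is a constant $C$ such that, for
large $L$, induction using \eqref{eq:local} gives
\[
\Re u_n>L+\frac n2,\qquad
|y_n-y|\le\sum_{j<n}|y_{j+1}-y_j|\le\sum_{j\ge0}\frac{C}{(L+j/2)^2}
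<\frac\delta2
\]
for orbits starting in $U_a$. So $F^n$ converges uniformly to a map
$(0,y_\infty)$ with $|y_\infty-y|<\delta/2$. For fixed $t$, Rouch\'e's theorem
gives a zero of $y_\infty$ in $\{|y|<\delta\}$.
\end{proof}

If $b\in V$ is close to $a$, then $U_a\cap U_b$ contains all points near $b$
at which the globally defined function $t$ is negative and sufficiently small.
So the Fatou component containing $U_a$ is locally constant as a function of
$a$.

Fix an irreducible component $V_1$. The set $V'=V_1\setminus\Sing(V)$ is a
connected component of $\Reg(V)$. Hence all the $U_a$ with $a\in V'$ lie in
one Fatou component $\Omega$. By normality and the identity principle, $F^n$
converges locally uniformly on $\Omega$ to a map $h$ with
$V'\subset h(\Omega)\subset V$. Write $g_n=g\circ F^n$.

\begin{lemma}\label{lem:hurwitz}
The functions $g_n$, $n\ge0$, have no zeros in $\Omega$, and
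$1/(ng_n)\to-H\circ h$ locally uniformly on $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $g_m(x)=0$ with $x\in\Omega$. By \eqref{eq:taylor}, each $g_n$
with $n\ge m$ is the product of $g_m$ and an entire function equal to $1$ at
$x$. Also $g_m\not\equiv0$, since it has no zeros in $U_a$. So all these $g_n$
have the same non-zero leading Taylor term at $x$. This contradicts the
locally uniform convergence $g_n\to0$.

Now \eqref{eq:taylor} gives, locally uniformly on $\Omega$,
\[
\frac1{g_{n+1}}-\frac1{g_n}
=-\left(\frac{H+g^2E}{1+gH+g^3E}\right)\circ F^n\longrightarrow-H\circ h .
\]
Taking averages proves the second claim.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:regular}}]
The function $H\circ h$ is a limit of zero-free functions, and it is not
identically zero because $V'\subset h(\Omega)$. By Hurwitz's theorem it has no
zeros. So $h(\Omega)$ is a connected subset of $\Reg(V)$ containing $V'$, and
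$h(\Omega)=V'$.

For $x\in\Omega$, Lemma~\ref{lem:hurwitz} gives $u(F^n(x))/n\to1$. Thus
$F^n(x)\in U_{h(x)}\subset\Omega$ for all large $n$. By
Lemma~\ref{lem:petal} the iterates converge uniformly near $F(x)$. So
$F(\Omega)$ is a connected subset of the Fatou set that meets $\Omega$, and
$\Omega$ is invariant. Finally, all orbits in $\Omega$ converge to points of
$V$, while $V\cap\Omega=\emptyset$ because $g_0=g$ has no zeros in $\Omega$.
Hence $\Omega$ is non-recurrent.
\end{proof}

\begin{thebibliography}{BBP}

\bibitem[BS]{BS} E. Bedford and J. Smillie,
\emph{Polynomial diffeomorphisms of $\C^2$. II: Stable manifolds and
recurrence}, J. Amer. Math. Soc. \textbf{4} (1991), 657--679.

\bibitem[BBP]{BBP} L. Boc Thaler, F. Bracci and H. Peters,
\emph{Automorphisms of $\C^2$ with parabolic cylinders}, arXiv:1907.07457.

\bibitem[BFP]{BFP} L. Boc-Thaler, J. E. Forn{\ae}ss and H. Peters,
\emph{Fatou components with punctured limit sets}, arXiv:1308.3407.

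\bibitem[BRS]{BRS} F. Bracci, J. Raissy and B. Stens{\o}nes,
\emph{Automorphisms of $\C^k$ with an invariant non-recurrent attracting
Fatou component biholomorphic to $\C\times(\C^*)^{k-1}$},
J. Eur. Math. Soc. \textbf{23} (2021), 639--666.

\bibitem[BZ]{BZ} F. Bracci and D. Zaitsev,
\emph{Dynamics of one-resonant biholomorphisms},
J. Eur. Math. Soc. \textbf{15} (2013), 179--200.

\bibitem[FS]{FS} J. E. Forn{\ae}ss and N. Sibony,
\emph{Classification of recurrent domains for some holomorphic maps},
Math. Ann. \textbf{301} (1995), 813--820.

\bibitem[GR]{GR} H. Grauert and R. Remmert,
\emph{Theory of Stein Spaces}, Springer, 1979.

\bibitem[H]{H} M. Hakim,
\emph{Analytic transformations of $(\C^p,0)$ tangent to the identity},
Duke Math. J. \textbf{92} (1998), 403--428.

\bibitem[JL]{JL} D. Jupiter and K. Lilov,
\emph{Invariant nonrecurrent Fatou components of automorphisms of $\C^2$},
Far East J. Dyn. Syst. \textbf{6} (2004), 49--65.

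\bibitem[LP]{LP} M. Lyubich and H. Peters,
\emph{Classification of invariant Fatou components for dissipative H\'enon
maps}, Geom. Funct. Anal. \textbf{24} (2014), 887--915.

\bibitem[M]{M} J. Milnor,
\emph{Dynamics in One Complex Variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem[P]{P} M. Ponce,
\emph{Towards a semilocal study of parabolic invariant curves for fibred
holomorphic maps}, arXiv:1008.3157.

\bibitem[R]{R} J. Reppekus,
\emph{Punctured parabolic cylinders in automorphisms of $\C^2$},
arXiv:1909.00765.

\bibitem[U]{U} T. Ueda,
\emph{Holomorphic maps on projective spaces and continuations of Fatou maps},
Michigan Math. J. \textbf{56} (2008), 145--153.

\end{thebibliography}

\end{document}
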